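\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{palatino}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The length of product formulas for nested commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $Z$ a nested commutator of degree $n$, Jean and Koseleff, and Childs and Wiebe, approximate $\exp(t^nZ)$ up to $O(t^{n+q})$ by products of exponentials of the operators occurring in $Z$. The number of factors is exponential in both $n$ and $q$. We study the least possible number. When the operators are distinct, we show that, for every bracketing, the iterated group commutator is exactly optimal for $q=1$. For $\ad(A)^kB$, on the other hand, $4k$ factors suffice. In both cases we determine the minimum up to a constant factor throughout the range $q=O(n)$: it is linear in $q$ there, and in no larger range. We prove also that the shortest formula with a leading term of degree $n$ has exactly $2n$ factors.
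\end{abstract}

\subjclass[2020]{Primary: 17B01, Secondary: 65L05, 81P68, 20F14}
\keywords{Product formulas, nested commutators, lower central series}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $A_1,A_2,\dots$ be finitely many (at least two) non-commuting indeterminates, which we call {\it letters}. A {\it product formula of length $N$} is an expression
$$
w(t)=e^{c_1tA_{i_1}}e^{c_2tA_{i_2}}\cdots e^{c_NtA_{i_N}},
$$
with real coefficients $c_j$. Let $Z$ be a non-zero real Lie polynomial, homogeneous of degree $n\ge2$. Let $q$ be an integer $\ge1$. We say that $w$ is a {\it formula of order $q$ for $Z$} if
$$
w(t)=\exp(t^nZ)+O(t^{n+q}).
$$
Denote by $L_q(Z)$ the least length of such a formula. It is the number of elementary evolutions needed to simulate the evolution generated by $Z$, to that order, by a rule which is valid for all bounded operators. The problem is to determine how it depends on $Z$ and on $q$.

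The most studied case is $Z=[A_{k+1},[A_k,\dots[A_2,A_1]\dots]]$. The iterated group commutator is a formula of order $1$ and of length $3\cdot2^k-2$. Jean and Koseleff \cite{JK} raise the order one unit at a time, and obtain $L_q(Z)=O(3^q2^k)$. Childs and Wiebe \cite{CW} give a numerically more stable variant, of length $O(5^q2^k)$. Shorter formulas are known for a single bracket \cite{Chen}. Childs and Wiebe prove a lower bound as well, but it concerns the dependence on the total evolution time. It does not tell whether the factor $2^k$, or the exponential dependence on $q$, can be avoided. We find that the first is necessary, and that the second is not.

A Lie monomial is {\it multilinear} if it is obtained by bracketing $n$ distinct letters, in any way. Let $d_i$ be the number of brackets which enclose the $i$-th letter. The iterated group commutator attached to $Z$ has length
$$
\ell(Z)=2^{d_1}+\dots+2^{d_n}.
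$$
For $R$ integer $\ge1$, set $\kappa(R)=2\prod_{j=2}^R(2^j+2)$. In particular $\kappa(1)=2$.

\begin{theorem}
\label{multilinear}
Let $Z$ be a multilinear Lie monomial of degree $n\ge2$. One has $L_1(Z)=\ell(Z)$. For every $q\ge1$, one has
$$
\frac12\max\Big(q,\frac{q^2}{4n}\Big)\,\ell(Z)\le L_q(Z)\le\kappa(\lceil q/n\rceil)\,q\,\ell(Z).
$$
\end{theorem}

Thus $L_q(Z)$ lies between $q\ell(Z)/2$ and $2q\ell(Z)$ for $q\le n$. It has the order of magnitude of $q\ell(Z)$ if and only if $q/n$ stays bounded.

When a letter is repeated, the group commutator can be very far from optimal.

\begin{theorem}
\label{engel}
Let $k\ge1$, $Z=\ad(A)^kB$ and $n=k+1$. Set $x_j=\cos(\pi j/k)$ and $b=2^{k-2}(k-1)!$. One has
\begin{equation}
\label{explicit}
\prod_{j=0}^{2k-1}e^{(-1)^jbtB}\,e^{(x_{j+1}-x_j)tA}=\exp(t^{k+1}Z)+O(t^{k+2}),
\end{equation}
so that $L_1(Z)\le4k$. For every $q\ge1$, one has
$$
\max\Big(q,\frac{q^2}{4n}\Big)(k+1)\le L_q(Z)\le4\,\kappa(\lceil q/n\rceil)\,q\,k.
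$$
\end{theorem}

Here and below, the index of a product increases from left to right. No Lie polynomial of the same degree is cheaper by more than a factor $2$.

\begin{theorem}
\label{shortest}
For every non-zero homogeneous Lie polynomial $Z$ of degree $n\ge2$, one has $L_1(Z)\ge2n$. For every $n\ge2$, equality holds for some $Z$ in two letters.
\end{theorem}

All our lower bounds hold for formulas with complex coefficients. We do not determine the order of magnitude of $L_q(Z)$ when $q/n$ is unbounded. Nor do we control the size of the coefficients when $q>1$, so the results concern exact order conditions, and not errors in operator norm. For the latter, and for the exponential of a sum, see the recent work of Murota, Dai and Koczor \cite{MDK}.

The formula which gives equality in Theorem \ref{shortest} is not new. It is Uhrig's decoupling sequence \cite{Uhrig}, whose validity to all orders was established by Yang and Liu \cite{YL} (see \cite{UL} for a detailed proof). Proposition \ref{alternating}, from which we deduce \eqref{explicit}, is a variant of their theorem. The lower bound in Theorem \ref{shortest} shows that this sequence is optimal among all products, whatever the signs of the coefficients and the number of letters.

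For integral coefficients, the corresponding question is that of the shortest non-trivial word in the $n$-th term of the lower central series of a free group. Fox \cite{Fox}, and Malestein and Putman \cite{MP}, gave the lower bounds $n/2$ and $n$. Elkasapy and Thom \cite{ET} constructed words of length $O(n^{1.442})$.

The lower bounds come from the partial products of a formula. These are points of a nilpotent group, and the order conditions make of them the nodes of a quadrature rule. To count the nodes in Theorems \ref{multilinear} and \ref{engel}, we adapt the apolarity arguments by which Ranestad and Schreyer \cite{RS}, and Carlini, Catalisano and Geramita \cite{CCG}, computed Waring ranks of monomials. The term $q^2/4n$ appears when one adds the coordinate dual to $Z$ itself. For a single bracket, this amounts to passing from the plane to the Heisenberg group.

\section{Exponentials and polynomial functions}

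\subsection{The group of exponentials}
Let $\cA$ be the algebra of non-commutative formal power series in the letters, with complex coefficients. Let $I$ be the ideal of series without constant term. The exponentials of Lie series form a subgroup $\cG$ of $1+I$. For $g\in\cG$, $g\ne1$, denote by $v(g)$ the largest integer $d$ such that $g\equiv1\bmod I^d$. We call it the {\it valuation} of $g$. It is invariant under conjugation and inversion. The term of degree $v(g)$ of $g$ is a Lie polynomial.

Since the power of $t$ only records the degree, we set $t=1$ from now on. A formula of order $q$ for $Z$ is then a product $w$ such that $w\equiv e^Z\bmod I^{n+q}$.

For $s\in\R$, denote by $\delta_s$ the endomorphism of $\cA$ which multiplies every letter by $s$. Neither $\delta_s$ nor inversion increases the length of a formula. Consequently $L_q(cZ)=L_q(Z)$ for every real $c\ne0$.

A formula is {\it reduced} if its coefficients are non-zero and if consecutive factors involve distinct letters. In that case the coefficient of $A_{i_1}\cdots A_{i_N}$ in $w$ is $c_1\cdots c_N$. Thus a non-empty reduced formula is not equal to $1$.

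\subsection{Polynomial functions}
A {\it polynomial function of degree $\le d$} on $\cG$ is the restriction of a linear form on $\cA$ which vanishes on $I^{d+1}$.

\begin{prop}
\label{polynomial}
Let $F$ and $F'$ be polynomial functions of degrees $\le d$ and $\le d'$. Then $FF'$ is a polynomial function of degree $\le d+d'$. For $g\in\cG$, the function $h\mapsto F(gh)$ is polynomial of degree $\le d$.
\end{prop}
\begin{proof}
Let $\Delta$ be the continuous algebra homomorphism which sends every letter $A$ to $A\otimes1+1\otimes A$. It preserves the total degree. One has $\Delta g=g\otimes g$ for $g\in\cG$ \cite[Theorem 3.2]{Reutenauer}. If $F$ and $F'$ come from the linear forms $\Phi$ and $\Phi'$, then $FF'$ comes from $(\Phi\otimes\Phi')\circ\Delta$. The second assertion holds because $I^{d+1}$ is an ideal.
\end{proof}

\subsection{The corners of a formula}
Let $w=e^{c_1A_{i_1}}\cdots e^{c_NA_{i_N}}$. Its {\it corners} are the partial products
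$$
g_0=1,\qquad g_j=g_{j-1}e^{c_jA_{i_j}}\quad(1\le j\le N).
$$
For $B$ a letter, let $J_B$ be the set of indices $j$ such that $A_{i_j}=B$, and let $N_B$ be its cardinality. Denote by $\pi_B$ the linear projection of $\cA$ which retains the monomials ending with $B$. The following formula is a form of Fox's free derivative \cite{Fox}.

\begin{prop}
\label{fox}
One has $\pi_B(w)=\sum_{j\in J_B}(g_j-g_{j-1})$.
\end{prop}
\begin{proof}
One has $w-1=\sum_{j=1}^N(g_j-g_{j-1})$. All monomials of $g_j-g_{j-1}=g_{j-1}(e^{c_jA_{i_j}}-1)$ end with $A_{i_j}$.
\end{proof}

\section{The construction of short formulas}

\subsection{Alternating products at the Chebyshev nodes}
Give to every letter an integral {\it weight} $\ge0$. The weight of a monomial is the sum of the weights of its letters. Let $g(\theta)$ be a family of elements of $\cA$, indexed by $\theta\in\R$. We say that it is {\it admissible} if the coefficient of every monomial of weight $\omega$ is a trigonometric polynomial in $\theta$ of degree $\le\omega$. Admissible families are stable under sums, products and translation of $\theta$. Those with values in $1+I$ are stable under inversion.

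\begin{prop}
\label{alternating}
Let $g(\theta)$ be an admissible family in $1+I$, such that $g(-\theta)=g(\theta)$. Let $m$ be an integer $\ge1$. Then
$$
\prod_{j=0}^{2m-1}g(\pi j/m)^{(-1)^j}-1
$$
involves only monomials of weight $\ge m$.
\end{prop}
\begin{proof}
We compute modulo the ideal formed by the series in the monomials of weight $\ge m$. Set $\beta=\pi/m$ and
$$
U(\theta)=g(\theta-\beta/2)\,g(\theta+\beta/2)^{-1}.
$$
This family is admissible, and one has $U(-\theta)=U(\theta)^{-1}$. We construct, degree by degree, an even admissible family $G(\theta)$ in $1+I$ such that
$$
E(\theta)=G(\theta-\beta)\,U(\theta)\,G(\theta+\beta)^{-1}
$$
is equal to $1$.

We start with $G=1$. Suppose that $G$ is even and admissible, and that $E\equiv1+f\bmod I^{d+1}$, with $f(\theta)$ homogeneous of degree $d\ge1$. Since $G$ is even, one has $E(-\theta)=E(\theta)^{-1}$. Thus $f$ is odd. The coefficient in $f$ of a monomial of weight $\omega<m$ is therefore a linear combination of the $\sin l\theta$, for $1\le l\le\omega$. For such $l$, one has $\sin l\beta\ne0$, and
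$$
\cos l(\theta+\beta)-\cos l(\theta-\beta)=-2\sin l\beta\,\sin l\theta.
$$
So there exists an even admissible family $\Gamma$, homogeneous of degree $d$, such that $\Gamma(\theta+\beta)-\Gamma(\theta-\beta)=f(\theta)$. After replacing $G$ by $G+\Gamma$, one has $E\equiv1\bmod I^{d+1}$.

In the limit we get $U(\theta)=G(\theta-\beta)^{-1}G(\theta+\beta)$. The product under consideration is then
$$
\prod_{i=0}^{m-1}U(\beta/2+2i\beta)=G(-\beta/2)^{-1}G(2\pi-\beta/2)=1.\qedhere
$$
\end{proof}

We will use also the elementary formula, for $0\le l\le m$,
\begin{equation}
\label{cosines}
\sum_{j=0}^{2m-1}(-1)^j\cos(\pi lj/m)=
\begin{cases}2m&\text{if }l=m,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The commutator $\ad(A)^kB$}

\begin{prop}
\label{fourk}
Formula \eqref{explicit} holds.
\end{prop}
\begin{proof}
Give the weight $1$ to $A$ and the weight $0$ to $B$. The family
$$
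g(\theta)=e^{(\cos\theta)A}\,e^{bB}\,e^{-(\cos\theta)A}
$$
is even and admissible. Let $W$ be its alternating product, for $m=k$. By Proposition \ref{alternating}, every monomial of $W-1$ contains $A$ at least $k$ times. It contains $B$ at least once, since $W$ becomes $1$ when $B$ is set to $0$. Hence $W\equiv1\bmod I^{k+1}$, and the term of degree $k+1$ of $W$ is linear in $B$.

The part of $W$ which is linear in $B$ is $b\sum_j(-1)^je^{x_j\ad A}B$. The highest harmonic of $\cos^k\theta$ is $2^{1-k}\cos k\theta$. By \eqref{cosines}, the term of degree $k+1$ is
$$
\frac b{k!}\sum_{j=0}^{2k-1}(-1)^jx_j^k\,\ad(A)^kB=\frac{b\,2^{1-k}\,2k}{k!}\ad(A)^kB=\ad(A)^kB.
$$
Since $x_{2k}=x_0=1$, the left-hand side of \eqref{explicit} is $e^{-A}We^A$. It has the same leading term as $W$.
\end{proof}

\begin{remark}
The coefficient $b$ is large, but the substitution $(A,B)\mapsto(\lambda A,\lambda^{-k}B)$ does not change $\ad(A)^kB$. For $\lambda=b^{1/(k+1)}$, all coefficients become $O(k)$.
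\end{remark}

\subsection{From the order $1$ to the order $q$}
The methods of \cite{JK} and \cite{CW}, like that of Suzuki \cite{Suzuki} for sums, remove the error terms one by one by combining rescaled copies of a formula. We use the same rescalings, but we remove all the error terms at once. This is possible because the copies generate, modulo $I^{n+q}$, a nilpotent group of class at most $\lceil q/n\rceil$.

\begin{lemma}
\label{word}
Let $m$ and $R$ be integers $\ge1$. There exist an integer $C>0$ and an element $u$ of the free group on $m$ generators, of word length at most $m\kappa(R)/2$, such that
$$
u(e^{X_1},\dots,e^{X_m})\equiv\exp\big(C(X_1+\dots+X_m)\big)
$$
modulo terms of degree $>R$ in the indeterminates $X_1,\dots,X_m$.
\end{lemma}
\begin{proof}
Set $X=X_1+\dots+X_m$. For $R=1$, take the product of the generators. Let $R\ge2$, and suppose that $u$ and $C$ are suitable for $R-1$. Modulo terms of degree $>R$, one has $u(e^{X_1},\dots,e^{X_m})\equiv\exp(CX+D)$, where $D$ is homogeneous of degree $R$, and therefore central. We get
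$$
u(e^{X_1},\dots,e^{X_m})^{2^R}\,u(e^{2X_1},\dots,e^{2X_m})^{-1}\equiv\exp\big((2^R-2)CX\big).
$$
The word length has been multiplied by at most $2^R+2$.
\end{proof}

\begin{prop}
\label{raising}
Let $Z$ be a non-zero real Lie polynomial, homogeneous of degree $n\ge2$. One has $L_q(Z)\le\kappa(\lceil q/n\rceil)\,q\,L_1(Z)$.
\end{prop}
\begin{proof}
Let $w$ be a formula of order $1$ for $Z$, of length $L_1(Z)$. Write $\log w=\sum_{d\ge n}E_d$, with $E_d$ homogeneous of degree $d$ and $E_n=Z$. Consider the map from $\R^q$ to $\R^q$ given by
$$
(s_1,\dots,s_q)\mapsto\Big(\sum_{i=1}^qs_i^d\Big)_{n\le d<n+q}.
$$
Its jacobian determinant at $(1,2,\dots,q)$ is a non-zero multiple of a Vandermonde determinant. By the inverse function theorem, there exist $\epsilon>0$ and real numbers $s_1,\dots,s_q$ such that $\sum_i(s_i^d-i^d)$ is equal to $\epsilon$ for $d=n$, and to $0$ for $n<d<n+q$.

Let $X_1,\dots,X_{2q}$ be the logarithms of the formulas $\delta_{s_i}(w)$ and $\delta_i(w)^{-1}$, for $1\le i\le q$. They belong to $I^n$, and their sum is congruent to $\epsilon Z$ modulo $I^{n+q}$. Set $R=\lceil q/n\rceil$. A product of $R+1$ of the $X_i$ belongs to $I^{n+q}$. By Lemma \ref{word}, applied with $m=2q$, we obtain a formula of order $q$ for $C\epsilon Z$, of length at most $\kappa(R)qL_1(Z)$. It remains to rescale it.
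\end{proof}

\section{The number of occurrences of a letter}

In this section, we fix a letter $B$ and we suppose that
\begin{equation}
\label{shape}
Z=\ad(Y_r)^{a_r}\cdots\ad(Y_1)^{a_1}B.
\end{equation}
Here $r\ge1$, the $a_i$ are integers $\ge1$, and the $Y_i$ are non-zero homogeneous Lie polynomials in pairwise disjoint sets of letters, none of which contains $B$. Denote by $n_i$ the degree of $Y_i$. For $\alpha=(\alpha_1,\dots,\alpha_r)$ a multi-index, set $|\alpha|=\sum_i\alpha_in_i$. Thus $a=(a_1,\dots,a_r)$ satisfies $|a|=n-1$. There are
$$
P=\prod_{i=1}^r(a_i+1)
$$
multi-indices $\alpha$ such that $0\le\alpha\le a$. Since $B$ does not occur in the $Y_i$, one has
\begin{equation}
\label{ending}
\pi_B(Z)=Y_r^{a_r}\cdots Y_1^{a_1}B.
\end{equation}

\subsection{Coordinates}
Let $x$ be the linear form on $\cA$ given by the coefficient of $B$. Let $y_i$ be the coefficient of some monomial which occurs in $Y_i$, normalized so that $y_i(Y_i)=1$. Let $z$ be the coefficient of some monomial which occurs in $Z$, normalized so that $z(Z)=1$. These are polynomial functions on $\cG$, of degrees $1$, $n_i$ and $n$ respectively. We grade the ring $\C[x,y_1,\dots,y_r,z]$ accordingly. By Proposition \ref{polynomial}, an element of degree $\le d$ of that ring defines a polynomial function of degree $\le d$ on $\cG$. We write $\partial^a$ for $\prod_i(\partial/\partial y_i)^{a_i}$.

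For $u=(u_1,\dots,u_r)$, set $h(u)=e^{u_rY_r}\cdots e^{u_1Y_1}$. As the sets of letters are disjoint, and as $Z\in I^n$, one has
\begin{equation}
\label{values}
x(e^{sZ}h(u)e^{u_0B})=u_0,\qquad y_i(e^{sZ}h(u)e^{u_0B})=u_i,\qquad z(e^{sZ}h(u))=s.
\end{equation}
For the last equality, note that every monomial of $Z$ contains $B$, and that $h(u)$ does not involve $B$. Note also that $Y_r^{a_r}\cdots Y_1^{a_1}$ is the derivative of order $a$ of $h(u)$ at $u=0$.

\subsection{Formulas of order $1$}

\begin{prop}
\label{orderone}
Every formula of order $1$ for $Z$ satisfies $N_B\ge P$.
\end{prop}
\begin{proof}
Denote by $\bar g$ the element obtained from $g$ by setting $B=0$. In Proposition \ref{fox}, we retain the monomials of degree $\le n$ in which $B$ occurs only at the end. By \eqref{ending}, we get
$$
\sum_{j\in J_B}c_j\,\bar g_{j-1}\equiv Y_r^{a_r}\cdots Y_1^{a_1}\bmod I^n.
$$
Let $G\in\C[y_1,\dots,y_r]$ be of degree $\le n-1$. Apply to this congruence a linear form which vanishes on $I^n$ and induces $G$ on $\cG$. By \eqref{values}, one finds
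$$
\sum_{j\in J_B}c_j\,G(\bar g_{j-1})=(\partial^aG)(0).
$$

It follows that the $P$ monomials $y^\alpha$, for $0\le\alpha\le a$, are linearly independent as functions on the points $\bar g_{j-1}$, $j\in J_B$. Indeed, let $H$ be a non-zero linear combination of them. Choose $y^\alpha$ of maximal degree among the monomials which occur in $H$. Then $G=y^{a-\alpha}H$ has degree $n-1$, and $(\partial^aG)(0)\ne0$. So $H$ does not vanish at all those points.
\end{proof}

\subsection{Formulas of order $q$}

\begin{prop}
\label{orderq}
Every formula of order $q$ for $Z$ satisfies
$$
2N_B-1\ge P\sum_{e=0}^{q-1}\Big(1+\Big\lfloor\frac{\min(e,q-1-e)}n\Big\rfloor\Big)\ge P\max\Big(q,\frac{q^2}{4n}\Big).
$$
\end{prop}
\begin{proof}
One has $\pi_B(e^Z)=\int_0^1e^{sZ}\pi_B(Z)\,ds$. By Proposition \ref{fox} and by \eqref{ending}, we get
\begin{equation}
\label{congruence}
\sum_{j\in J_B}(g_j-g_{j-1})\equiv\int_0^1e^{sZ}\,Y_r^{a_r}\cdots Y_1^{a_1}B\,ds\bmod I^{n+q}.
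\end{equation}
The integrand is the derivative of $e^{sZ}h(u)e^{u_0B}$, of order $a$ in $u$ and of order $1$ in $u_0$, at the origin.

Set $M=n+q-2$. Denote by $R_d$ the space of elements of degree $\le d$ of $\C[x,y_1,\dots,y_r,z]$. For $G\in R_M$, apply to \eqref{congruence} a linear form which vanishes on $I^{n+q}$ and induces the function $xG$ on $\cG$. By \eqref{values}, the right-hand side gives
$$
\lambda(G)=\int_0^1(\partial^aG)(0,0,s)\,ds,
$$
where the three arguments are $x$, $y$ and $z$. Let $S$ be the set of those corners $g_{j-1}$ and $g_j$, $j\in J_B$, at which $x$ does not vanish. The set $J_B$ is not empty, and $x$ vanishes at the corner which precedes the first occurrence of $B$. So one has $|S|\le2N_B-1$. We have found complex numbers $\gamma_g$ such that
\begin{equation}
\label{quadrature}
\sum_{g\in S}\gamma_g\,G(g)=\lambda(G)\qquad(G\in R_M).
\end{equation}

Let $V_d$ be the space of functions on $S$ induced by $R_d$, with $V_{-1}=0$. For $0\le d\le M$, let $\rho_d$ be the rank of the pairing $(G,G')\mapsto\lambda(GG')$ on $R_d\times R_{M-d}$. By \eqref{quadrature}, this pairing depends only on the image of $G$ in $V_d$. By the definition of $\lambda$, it vanishes when $G\in xR_{d-1}$. Since $x$ vanishes nowhere on $S$, the subspace $xV_{d-1}$ of $V_d$ has the same dimension as $V_{d-1}$. Thus $\rho_d\le\dim V_d-\dim V_{d-1}$, and
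$$
|S|\ge\dim V_M\ge\sum_{d=0}^M\rho_d.
$$

It remains to compute $\rho_d$. One has
$$
\lambda(y^\alpha z^i\cdot y^{\alpha'}z^{i'})=
\begin{cases}a_1!\cdots a_r!/(i+i'+1)&\text{if }\alpha+\alpha'=a,\\0&\text{otherwise.}\end{cases}
$$
The matrix of the pairing is therefore made of one block for each $\alpha$, $0\le\alpha\le a$. Set $e=d-|\alpha|$. The rows of the block are indexed by $0\le i\le e/n$, and its columns by $0\le i'\le(q-1-e)/n$. The block is empty unless $0\le e\le q-1$. In the latter case it is a multiple of a rectangular Hilbert matrix, and its rank is $1+\lfloor\min(e,q-1-e)/n\rfloor$. Every pair $(\alpha,e)$, with $0\le\alpha\le a$ and $0\le e\le q-1$, arises from exactly one $d$ between $0$ and $M$. This gives the first inequality.

Every term of the sum over $e$ is at least $1$, and at least $(1+\min(e,q-1-e))/n$. The numerators add up to $\lfloor(q+1)^2/4\rfloor\ge q^2/4$. This gives the second inequality.
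\end{proof}

\subsection{Distinct letters and repeated letters}
We now prove Theorem \ref{multilinear}.

\begin{proof}
If $w$ and $w'$ are formulas of order $1$ for $Y$ and $Y'$ (or exponentials of letters), then $ww'w^{-1}w'^{-1}$ is a formula of order $1$ for $[Y,Y']$. Thus $L_1(Z)\le\ell(Z)$. The upper bound for $L_q(Z)$ follows by Proposition \ref{raising}.

Let $B$ be a letter of $Z$, enclosed in $d$ brackets. By antisymmetry, $Z$ can be written in the form \eqref{shape} with $r=d$ and $a_1=\dots=a_d=1$. The $Y_i$ are, up to sign, the Lie monomials with which $B$ is successively bracketed. They involve disjoint sets of letters, because $Z$ is multilinear. So $P=2^d$. One has $N_B\ge2^d$ by Proposition \ref{orderone}. For a formula of order $q$, one has $N_B\ge2^{d-1}\max(q,q^2/4n)$ by Proposition \ref{orderq}. We sum these inequalities over the $n$ letters.
\end{proof}

We now prove Theorem \ref{engel}.

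\begin{proof}
The upper bounds are given by Propositions \ref{fourk} and \ref{raising}. A formula of minimal length is reduced, so its length is at least $2N_B-1$. We apply Proposition \ref{orderq} with $r=1$, $Y_1=A$ and $P=k+1$.
\end{proof}

\subsection{About arbitrary multiplicities}
Between the two preceding cases, the number $P$ still gives the length, up to a factor proportional to the degree.

\begin{prop}
Let $Z=\ad(A_r)^{a_r}\cdots\ad(A_1)^{a_1}B$, where $B,A_1,\dots,A_r$ are distinct letters. One has
$$
P\max\Big(q,\frac{q^2}{4n}\Big)\le L_q(Z)\le12\,n\,\kappa(\lceil q/n\rceil)\,q\,P.
$$
\end{prop}
\begin{proof}
The lower bound is obtained as for Theorem \ref{engel}. By Proposition \ref{raising}, it remains to show that $L_1(Z)\le12nP$. Set $w_0(B)=e^B$ and
$$
w_i(B)=\prod_{j=0}^{a_i}e^{jA_i}\,w_{i-1}\Big((-1)^{a_i-j}\binom{a_i}jB\Big)\,e^{-jA_i}.
$$
After merging adjacent factors, the lengths satisfy $l_i\le(a_i+1)(l_{i-1}+1)$. So $l_r<3P$. The formula $w_r$ becomes $1$ when $B=0$. Its part linear in $B$ is
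$$
(e^{\ad A_r}-1)^{a_r}\cdots(e^{\ad A_1}-1)^{a_1}B\equiv Z\bmod I^{n+1}.
$$

Give the weight $2$ to the $A_i$ and the weight $1$ to $B$. Let $g(\theta)$ be obtained from $w_r$ by multiplying the $A_i$ by $\cos2\theta$ and $B$ by $\cos\theta$. This family is even and admissible. Let $W$ be its alternating product, for $m=2n-1$. A monomial of $W-1$ of degree $d$ contains $B$ a certain number $p\ge1$ of times. By Proposition \ref{alternating}, one has $2d-p\ge2n-1$. Hence $d\ge n$, and $p=1$ if $d=n$.

The highest harmonic of $\cos^{n-1}2\theta\,\cos\theta$ is $2^{1-n}\cos m\theta$. By \eqref{cosines}, we get $W\equiv1+2^{2-n}mZ\bmod I^{n+1}$. The length of $W$ is at most $6mP$.
\end{proof}

\section{The shortest formula of a given degree}

The Lie polynomial $Z$ is now arbitrary, and we have no preferred coordinates. We build instead a polynomial function which isolates one corner, by following the filtration of $\cG$ by the valuation.

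\subsection{Closed paths parallel to the axes}
Let $\cP$ be a non-empty finite subset of $\C^r$. We call two points {\it adjacent} if their difference is a non-zero multiple of a vector of the canonical basis.

\begin{lemma}
\label{lines}
Suppose that every point of $\cP$ is adjacent to points of $\cP$ in at least two distinct directions. Then, for every $p\in\cP$, there exists a polynomial of degree $\le|\cP|/2$ which takes the value $1$ at $p$ and vanishes on the rest of $\cP$.
\end{lemma}
\begin{proof}
We show first that a line $D$ contains at most half of $\cP$. Set $\nu=1$ if $D$ is parallel to an axis, and $\nu=2$ otherwise. Every point of $\cP\cap D$ is adjacent to at least $\nu$ points of $\cP-D$. A point outside $D$ spans a plane with $D$, and a plane contains at most two directions of axes. So such a point is adjacent to at most $\nu$ points of $D$. By counting the adjacent pairs, one gets $|\cP\cap D|\le|\cP-D|$.

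List the points of $\cP-\{p\}$ in such a way that those on a same line through $p$ are consecutive. Distribute them cyclically among $\lfloor|\cP|/2\rfloor$ boxes. A box receives at most two points. By the preceding paragraph, two points in a same box are not collinear with $p$. For every box, there is thus an affine function which vanishes on the box and takes the value $1$ at $p$. We take the product of these functions.
\end{proof}

\subsection{The valuation of a product}

\begin{prop}
\label{valuation}
Let $w\ne1$ be a product formula of length $N$, with complex coefficients. One has $v(w)\le\max(1,N/2)$.
\end{prop}
\begin{proof}
We proceed by induction on $N$. The case $N=1$ is clear. We can suppose that $w$ is reduced, and that its first and last letters are distinct. Otherwise $w$, or one of its conjugates, has a shorter expression. Set $n=v(w)$, and suppose that $n>\max(1,N/2)$. We regard the corners $g_0,\dots,g_{N-1}$ as indexed by $\Z/N\Z$.

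Let $0\le i<j<N$. The elements $g_i^{-1}g_j$ and $g_j^{-1}wg_i$ are given by reduced formulas, of lengths $j-i$ and $N-(j-i)$. By induction, their valuations are $<n$. As they are inverse to each other modulo $I^n$, their valuations are equal. Therefore $v(g_i^{-1}g_j)\le\max(1,l/2)$, where $l$ is the distance between $i$ and $j$ in the cycle $\Z/N\Z$. In particular the $N$ corners are distinct modulo $I^n$. Among $\mu\ge2$ indices, two are at distance at most $N/\mu$. So, if $\mu\ge2$ corners are congruent to each other modulo $I^d$, with $d\ge2$, one has
\begin{equation}
\label{crowded}
d\le\frac N{2\mu}.
\end{equation}

Let $C_2$ be a congruence class of corners modulo $I^2$, of minimal cardinality. For $2\le d<n$, the class $C_d$ splits into a certain number $k_d+1$ of classes modulo $I^{d+1}$. Let $C_{d+1}$ be one of them, of minimal cardinality. The class $C_n$ consists of a single corner $g$. Set $\mu_d=|C_d|$. One has $\mu_d\ge(k_d+1)\mu_{d+1}$. We use \eqref{crowded} when $k_d>0$, and get
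\begin{equation}
\label{telescope}
\sum_{d=2}^{n-1}dk_d\le\frac N2\sum_{d=2}^{n-1}\frac{k_d}{\mu_d}\le\frac N2\sum_{d=2}^{n-1}\Big(\frac1{\mu_{d+1}}-\frac1{\mu_d}\Big)=\frac N2-\frac N{2\mu_2}.
\end{equation}

Consider one of the $k_d$ classes contained in $C_d$ and distinct from $C_{d+1}$. Let $g'$ be a corner in it. Then $g^{-1}g'$ has valuation $d$. Let $\phi$ be the coefficient of a monomial of degree $d$ which occurs in $g^{-1}g'$. The function
$$
h\mapsto1-\frac{\phi(g^{-1}h)}{\phi(g^{-1}g')}
$$
is polynomial of degree $\le d$. It takes the value $1$ at $g$, and it vanishes on the class of $g'$.

Let $\cP$ be the set of the terms of degree $1$ of the corners. By the choice of $C_2$, one has $|\cP|\le N/\mu_2$. Since $w\equiv1\bmod I^2$, and since cyclically consecutive letters of $w$ are distinct, $\cP$ satisfies the hypothesis of Lemma \ref{lines}. We obtain a polynomial function of degree $\le N/(2\mu_2)$ which takes the value $1$ at $g$ and vanishes at the corners outside $C_2$.

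Let $F$ be the product of all these functions. It takes the value $1$ at $g$, and it vanishes at the other $N-1$ corners. By \eqref{telescope} and Proposition \ref{polynomial}, its degree is at most $N/2$, hence $<n$. In particular $F(g_N)=F(g_0)$. Let $B$ be the letter of the factor which follows $g$. The factor which precedes $g$ cyclically involves another letter. Thus
$$
\sum_{j\in J_B}\big(F(g_j)-F(g_{j-1})\big)=-1.
$$
But $\pi_B(w)$ belongs to $I^n$, so this sum vanishes by Proposition \ref{fox}. This is a contradiction.
\end{proof}

\subsection{Uhrig's sequence}
We now prove Theorem \ref{shortest}.

\begin{proof}
A formula of order $1$ for $Z$ has valuation $n\ge2$. By Proposition \ref{valuation}, its length is at least $2n$.

Give the weight $1$ to $A$ and to $B$, and apply Proposition \ref{alternating} to
$$
g(\theta)=e^{(\cos\theta)A}e^{-(\cos\theta)B},
$$
with $m=n$. Set $x_j=\cos(\pi j/n)$. After conjugation by $e^{-A}$, we get
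$$
\prod_{i=1}^ne^{(x_{2i-1}-x_{2i-2})B}\,e^{(x_{2i}-x_{2i-1})A}\equiv1\bmod I^n.
$$
This formula is reduced, of length $2n$. So it is not equal to $1$, and its valuation is exactly $n$ by Proposition \ref{valuation}. Its term of degree $n$ is a non-zero real Lie polynomial $Z$ such that $L_1(Z)=2n$.
\end{proof}

\begin{remark}
Theorems \ref{engel} and \ref{shortest} give $2k+2\le L_1(\ad(A)^kB)\le4k$. We do not know the exact value in general.
\end{remark}

\end{document}
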